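\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\hh}{\mathbb H^2}
\newcommand{\hr}{\mathbb H^2\times\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Sharp Slab and Halfspace Theorems for constant mean curvature
surfaces in $\hr$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how slowly the height can grow on a properly embedded
annular end in $\hr$ with constant mean curvature $0<H\le\frac12$.
Along some divergent sequence, the growth is at least linear with slope
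$2H/\sqrt{1-4H^2}$ if $H<\frac12$, and at least exponential if
$H=\frac12$. A properly embedded surface of finite topology that
descends more slowly than this is a vertical graph. Both results are
optimal. Embeddedness cannot be removed: we construct properly immersed
disks with constant mean curvature $H$ in slabs of height less than $\pi$.
\end{abstract}

\section{Introduction}

There are no closed surfaces in $\hr$ with constant mean curvature (CMC)
$0<H\le\frac12$. In this range the rotational spheres are replaced by
entire graphs, called paraboloids (see \cite{NSST}). Write $t$ for the
height and $r$ for the distance in $\hh$ to a fixed origin $o$. For
$H=\frac12$ the height of the paraboloid is of order $e^{r/2}$. For
$H<\frac12$ it is $cr+O(1)$, where
\[
c=\frac{2H}{\sqrt{1-4H^2}}.
\]

Several theorems restrict the regions that can contain a proper CMC
surface. Halfspace theorems are known for $H=\frac12$ with respect to
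horocylinders \cite{HRS} and paraboloids \cite{NS}, and for $H<\frac12$
with respect to certain graphs \cite{MW}. Manzano and Torralbo showed
that a properly immersed surface with $H\le\frac12$ cannot stay at
bounded distance from a horizontal geodesic \cite{MT2}, although there
are periodic ones of infinite topology in a slab \cite{MT1}. In the
minimal case, Collin, Hauswirth and Rosenberg \cite{CHR} showed that
properly immersed annular ends in a slab of height less than $\pi$ are
multigraphs near infinity.

The results closest to ours are the two theorems of Hauswirth, Menezes
and Rodr\'\i guez \cite{HMR} for $0<H\le\frac12$. Their Slab Theorem says
that $t$ is unbounded on every properly embedded annular end. Their
Halfspace Theorem says that a properly embedded surface of finite
topology on which $t$ is bounded below is a graph. We replace boundedness
in both statements by the optimal growth condition.

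\begin{theorem*}[Sharp Slab Theorem]
Let $E\subset\hr$ be a properly embedded annular end with constant mean
curvature $0<H\le\frac12$. There are constants $C,\eps>0$ and a divergent
sequence of points of $E$ along which
\[
|t|\ge cr-C\quad\text{if }H<\tfrac12,\qquad\qquad
|t|\ge e^{\eps r}\quad\text{if }H=\tfrac12.
\]
\end{theorem*}

We say that a properly embedded CMC surface $\Sigma$ \emph{descends
slowly} if
\begin{equation}\label{slow}
\begin{aligned}
&\Sigma\cap\{t\le C-cr\}\ \text{ is compact for every }C\in\R
&&\text{(case $H<\tfrac12$),}\\
&\Sigma\cap\{t\le -e^{\eps r}\}\ \text{ is compact for every }\eps>0
&&\text{(case $H=\tfrac12$).}
\end{aligned}
\end{equation}
This holds in particular when $\Sigma\subset\hh\times[0,+\infty)$.

\begin{theorem*}[Sharp Halfspace Theorem]
Let $M\subset\hr$ be a connected, properly embedded surface without
boundary, with finite topology and constant mean curvature
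$0<H\le\frac12$. If $M$ descends slowly, then it is a vertical graph. Its
domain is simply connected, and is all of $\hh$ when $H=\frac12$.
\end{theorem*}

These growth conditions cannot be improved. For $H<\frac12$ there are
properly embedded rotational annuli with $|t|=cr+O(1)$. For $H=\frac12$
and any $\eps>0$, one of the horizontal catenoids of Daniel and Hauswirth
\cite{DH} satisfies $|t|=o(e^{\eps r})$; so the critical threshold is not
the growth of the paraboloid. Thus in the first theorem $-C$ cannot be
replaced by a function tending to $+\infty$, and $\eps$ must depend on
$E$. The same examples, translated vertically, show that the second
theorem fails if \eqref{slow} is required only for one given $C$ or
$\eps$.

Since the theorem in \cite{CHR} is about immersed ends, one may ask
whether embeddedness is needed. It is, even for the original statements
in \cite{HMR}.

\begin{theorem*}[Immersed disks in a slab]
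Let $0<H\le\frac12$ and
\[
L>L_H:=\int_0^\pi\frac{\sin\theta}{2H+\sin\theta}\,d\theta .
\]
There is a proper conformal immersion of the open unit disk into $\hr$,
with constant mean curvature $H$, whose image lies in a horizontal slab
of height $L$.
\end{theorem*}

Here $L_H<\pi$ and $L_{1/2}=\pi-2$. We do not know whether $L_H$ is the
optimal height.

Two ideas come from \cite{HMR}: a tangent entire graph produces an
essential loop on an embedded end, and horizontal catenoids rule out long
annuli. The theorems of \cite{HMR} are not used. The immersed disks are
built with the oscillating spinor perturbations of Alarc\'on and
Forstneri\v c \cite{AF}. M\o ller \cite{Mo} carried these over to a
nonlinear system in his work on Calabi's conjectures, and our analytic
scheme (a weighted Cauchy transform, a contraction, then removal of
zeros) is the same as his.

\section{Preliminaries}

This section contains the barriers and a local estimate. We write $d$ for
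the distance in $\hh$, and regard functions on $\hh$ as functions on
$\hr$. The letter $C$ denotes constants that may change from line to
line. An \emph{annular end} is a surface diffeomorphic to
$\mathbb S^1\times[0,\infty)$.

An \emph{$H$-surface} is a surface with mean curvature vector $HN$, where
$N$ is a unit normal. Its mean convex side is the one to which $N$
points. Let $A$ be its shape operator, $K$ its Gauss curvature,
$\nu=\langle N,\partial_t\rangle$ its angle function and $B(p,R)$ its
intrinsic balls. With $a^2=1-4H^2$, we have
\begin{equation}\label{basic}
\begin{gathered}
|\nabla t|^2=1-\nu^2,\qquad \Delta t=2H\nu,\qquad
\nabla\nu=-A\nabla t,\qquad K=\det A-\nu^2,\\
\Delta\nu+q\nu=0,\qquad q:=|A|^2+\mathrm{Ric}(N)=-a^2-2\det A+\nu^2 .
\end{gathered}
\end{equation}
We use the maximum principle in two forms. Two $H$-surfaces that touch at
an interior point with the same normal, one lying on one side of the
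other, coincide near that point. The same holds if an $H$-surface, with
either orientation, touches an $H'$-surface with $H'\ge H$ from the mean
convex side of the latter.

\subsection{Entire constant mean curvature graphs}

Let $\mathcal Mv=\operatorname{div}\big(\nabla v/\sqrt{1+|\nabla v|^2}\big)$
on $\hh$. We call an entire solution of $\mathcal Mv=-2H$ a \emph{dome}.
The mean convex side of its graph is $\{t\le v\}$. The paraboloid is the
graph of $u(r)$, where
\[
\frac{u'}{\sqrt{1+u'^2}}=2H\tanh\frac r2,\qquad u(0)=0,
\]
and $-u(d(y,\cdot))$ is a dome for each $y\in\hh$. For $H=\frac12$ we get
$u=2\cosh\frac r2-2$. For $H<\frac12$ we get $cr-C\le u\le cr$ and
$|u'-c|+|u''|\le Ce^{-r}$.

For $H<\frac12$, replacing $\tanh\frac r2$ by $\coth r$ gives an $H$-graph
over $\{\tanh r\ge2H\}$ that is vertical along its boundary. Together
with its mirror image it forms the annulus with $|t|=cr+O(1)$ mentioned
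in the introduction.

The argument in \cite{HMR} uses paraboloids of arbitrary slope. These
exist only for $H=\frac12$, since otherwise $u'<c$. The next lemma
provides a substitute.

\begin{lemma}\label{dome}
Let $0<H<\frac12$ and $\Lambda>0$. There is $C_\Lambda$ such that, for
every $y\in\hh$ and $\xi\in T_y\hh$ with $|\xi|\le\Lambda$, some dome $v$
satisfies
\[
v(y)=0,\qquad\nabla v(y)=\xi,\qquad v\le C_\Lambda-u(d(y,\cdot)).
\]
\end{lemma}

\begin{proof}
Let $\rho$ be the signed distance to a geodesic through $o$, and put
$g=c\rho-u(r)$. On $\{\rho\ge1\}$ we have $r\ge\rho$ and
$\langle\nabla r,\nabla\rho\rangle=\tanh\rho\coth r\ge\tanh\rho$, so
$|\nabla r-\nabla\rho|\le2e^{-\rho}$. Since
$\nabla^2r=\coth r\,(I-dr^2)$ and $\nabla^2\rho=\tanh\rho\,(I-d\rho^2)$,
it follows that $|\nabla g|+|\nabla^2g|\le Ce^{-\rho}$ there.

For $\rho_1\ge1$ define $b_\pm$ on $[\rho_1,\infty)$ by $b_\pm(\rho_1)=0$
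and
\[
\frac{b_\pm'}{\sqrt{1+b_\pm'^2}}=P_\pm:=-2H+(2H\pm1)e^{-(\rho-\rho_1)/2}.
\]
These functions are continuous, $b_\pm'(\rho_1)=\pm\infty$, and
$b_\pm+c\rho$ is bounded. Hence $w_\pm=b_\pm(\rho)+g$ satisfies
$|w_\pm+u(r)|\le C_1$ for some $C_1$.

Write $\mathcal Mw=\sum a^{ij}(\nabla w)\nabla^2_{ij}w$ in an orthonormal
frame beginning with $\nabla\rho$. The $a^{ij}(\xi)$ are bounded, and the
diagonal ones are $(1+\xi_2^2)(1+|\xi|^2)^{-3/2}$ and
$(1+\xi_1^2)(1+|\xi|^2)^{-3/2}$, whose logarithms are Lipschitz in $\xi$.
Therefore
\begin{align*}
\mathcal Mw_\pm&=P_\pm'\,(1+O(e^{-\rho}))
+P_\pm\tanh\rho\,(1+O(e^{-\rho}))+O(e^{-\rho})\\
&=-2H+\tfrac12(2H\pm1)e^{-(\rho-\rho_1)/2}+O(e^{-\rho}),
\end{align*}
uniformly in $\rho_1$. Fix $\rho_1$ so large that
$\mathcal Mw_-<-2H<\mathcal Mw_+$.

Let $n>0$, and let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on
$(-\infty,-1]$ and $\chi=1$ on $[1,\infty)$. The Dirichlet problem for
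$\mathcal Mv=-2H$ on a geodesic disk is solvable for all continuous data,
because the boundary has curvature greater than $2H$ and $-u$ is a
bounded solution \cite{HRS2,S}. Let $v_R$ be the solution on $\{r\le R\}$
with boundary values $n\chi(\rho)-u(R)$. Then $0\le v_R+u\le n$.

The maximum of $w_+-v_R$ on $\{\rho\ge\rho_1,\ r\le R\}$ is not interior,
since $w_+$ is a strict subsolution. It is not on
$\{\rho=\rho_1,\ r<R\}$ either, where the inward derivative is $+\infty$.
So it is on $\{r=R\}$, and $v_R+u\ge n-2C_1$ on $\{\rho\ge\rho_1\}$. The
mirror image of $w_-$ gives in the same way $v_R+u\le2C_1$ on
$\{\rho\le-\rho_1\}$. By the interior gradient estimate \cite{S}, a
subsequence of the $v_R$ converges to a dome $v$ with the same bounds.

On the segment of length $2\rho_1$ centered at $o$ and orthogonal to
$\{\rho=0\}$, the function $v$ varies by at least $n-4C_1$. For large $n$
we thus have $|\nabla v|>\Lambda$ somewhere. Also $v$ attains a maximum.
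So $|\nabla v|$ takes every value in $[0,\Lambda]$ on some compact arc.
Choose $y'$ on this arc with $|\nabla v(y')|=|\xi|$, and compose
$v-v(y')$ with a suitable isometry of $\hh$. The upper bound holds
because $u$ is Lipschitz and the arc is compact.
\end{proof}

\subsection{Horizontal catenoids with constant mean curvature $\frac12$}

We need the growth rate of the annuli of \cite[Section 8]{DH}. We write
them in a form that can be checked directly. In the hyperboloid model,
let $(\sinh\rho,\cosh\rho\sinh s,\cosh\rho\cosh s)$ be the point with
Fermi coordinates $(s,\rho)$, with $o$ at $(0,0)$, and let $T_s$ be the
translation by $s$ along $\{\rho=0\}$. Let $\alpha>0$ and $k=1+\alpha$.
Parametrize the closed curve
\[
h^2+2k\cosh\sigma=k^2+1
\]
by $\theta$ so that $\sigma'=-h$ and $h'=k\sinh\sigma$. On it,
$m:=k\cosh\sigma-1>0$ satisfies $m^2=h^2+k^2\sinh^2\sigma$. Let
$\mathcal C_\alpha$ be the surface
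\[
X(\theta,w)=\big(T_{kw}(\cosh w\sinh\sigma,\,-\sinh w,\,
\cosh w\cosh\sigma),\ h\cosh w\big).
\]
Its derivatives are
\begin{align*}
X_\theta&=\cosh w\,\big(T_{kw}(-h\cosh\sigma,0,-h\sinh\sigma),\
k\sinh\sigma\big),\\
X_w&=\big(T_{kw}(\sinh w\sinh\sigma,\ m\cosh w,\
(\cosh\sigma-k)\sinh w),\ h\sinh w\big).
\end{align*}
So the induced metric is $m^2\cosh^2w\,(d\theta^2+dw^2)$, and
\[
\Delta t=-\frac h{m\cosh w},\qquad
1-|\nabla t|^2=\frac{h^2}{m^2\cosh^2w}.
\]
By the first two identities in \eqref{basic}, which hold for variable
$H$, the mean curvature is $\frac12$, and $\nu$ has the sign of $-t$.

The Fermi coordinates of $X$ are given by
\[
\sinh\rho=\cosh w\sinh\sigma,\qquad
s=kw-\operatorname{arsinh}\frac{\sinh w}{\cosh\rho}.
\]
For fixed $\rho$ we have $\partial s/\partial w\ge\alpha$. Hence
$(w,\sigma)\in\R^2$ are global coordinates on $\hh$, and
\[
\alpha|w|\le|s|\le\alpha|w|+\log\cosh\rho .
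\]
Thus $\mathcal C_\alpha$ is a properly embedded annulus on which
$|t|\le\alpha e^{r/\alpha}$. This is the growth claimed in the
introduction. The mean convex side of $\mathcal C_\alpha$ is
\[
\mathcal T_\alpha=\{t^2+2k\cosh^2w\,(\cosh\sigma-1)\le\alpha^2\cosh^2w\}.
\]
Its neck $\mathcal T_\alpha\cap\{s=0\}$ shrinks to a point as
$\alpha\to0$. As $2(\cosh\sigma-1)\le\sinh^2\sigma$, a point is interior
to $\mathcal T_\alpha$ whenever
\begin{equation}\label{inside}
t^2+k\sinh^2\rho<\alpha^2\cosh^2(\beta/\alpha),\qquad
\beta:=\max\{0,|s|-\log\cosh\rho\}.
\end{equation}

\begin{lemma}\label{tube}
For each compact set $Y\subset\hr$ there is $\eps_0\in(0,\frac18]$ with
the following property. If $y\in\hh$, $R=r(y)$ is large enough and
\[
Z(y)=\{d(y,\cdot)\le\eps_0R,\ |t|\le e^{\eps_0R}\},
\]
then no compact connected $H$-surface $\Sigma$ with $H\le\frac12$ and
$\partial\Sigma\subset Y\cup Z(y)$ meets both $Y$ and $Z(y)$.
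\end{lemma}

\begin{proof}
Fix $\alpha_0\ge1$ with $t^2+(1+\alpha_0)\sinh^2r<\alpha_0^2$ on $Y$, and
put $\eps_0=1/(8\alpha_0)$. Take Fermi coordinates with $y=(R,0)$. We
deform the solid $T_{s_0}\mathcal T_\alpha$ in two stages. First
$\alpha=\alpha_0$ and $s_0$ increases from $-\infty$ to $R/2$. Then
$s_0=R/2$ and $\alpha$ decreases to $0$.

At points of $Z(y)$, the quantity $\beta$ measured from $s_0$ is at least
$R/4$. For $R\ge8\alpha_0$ and $\alpha\le\alpha_0$ we have
\[
\alpha\cosh\frac R{4\alpha}\ge\alpha_0\cosh\frac R{4\alpha_0}
\ge\tfrac12e^{2\eps_0R},
\]
while $t^2+k\sinh^2\rho\le(2+\alpha_0)e^{2\eps_0R}$. So for large $R$,
\eqref{inside} shows that $Z(y)$ is interior to all these solids. The
same estimate applies to $Y$ in the second stage, and the choice of
$\alpha_0$ takes care of $Y$ in the first.

Suppose that $\Sigma$ exists. By \eqref{inside} it is interior to the
solid when $s_0$ is very negative. By the maximum principle it remains so
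throughout. Then $\Sigma$ meets the plane $\{s=R/2\}$ in only finitely
many points. This is impossible, because that plane disconnects $\Sigma$.
\end{proof}

\subsection{Surfaces whose angle function is almost nonnegative}

\begin{lemma}\label{local}
Let $0<\delta\le\frac14$. Let $B(p,1)$ be relatively compact in the
interior of an $H$-surface, $H\le\frac12$, and suppose $\nu\ge-\delta$ on
it. Then $f=\nu+2\delta>0$ solves an equation $\Delta f+\tilde qf=0$ with
$|\tilde q|\le|q|$, and at $p$
\[
|A|\le C,\qquad|\nabla\nu|+|K|+|q+a^2|\le Cf,
\]
where $C$ is a universal constant.
\end{lemma}

\begin{proof}
Since $|\nu|\le f$, we can take $\tilde q=q\nu/f$. If there were no
universal bound for $|A|$ on $B(p,\frac12)$, the usual blow-up argument
would give a complete nonflat minimal surface in $\R^3$ whose normal has
third component at least $-\frac14$. This contradicts Osserman's theorem
that such a surface has dense Gauss image \cite{O}. The Harnack
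inequality and the interior gradient estimate now give
$|\nabla\nu|\le Cf$ at $p$. If $\nu\le\frac12$ then
$|\det A|\le2|A|\,|A\nabla t|\le Cf$, and otherwise $|\det A|\le Cf$ is
clear. The rest follows from \eqref{basic}.
\end{proof}

\section{Sharp Slab Theorem}

The first theorem of the introduction can be stated as follows.

\begin{theorem}\label{slab}
Let $E$ be a properly embedded annular end with constant mean curvature
$0<H\le\frac12$. Then $E$ and its mirror image in $\{t=0\}$ cannot both
descend slowly.
\end{theorem}

We start with a version of Claims 2 and 3 in \cite{HMR} for arbitrary
domes.

\begin{lemma}\label{loop}
Let $v$ be a dome and $Q=\{t\le v\}$. Assume that $E\cap Q$ is compact
and disjoint from $\partial E$, and that $\partial Q$ is tangent to $E$
at a point $p$ with $\nu(p)<0$. Then $E\cap Q$ contains a Jordan curve
which, together with $\partial E$, bounds a compact subannulus of $E$.
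\end{lemma}

\begin{proof}
Put $\varphi=t-v$. It is not constant on any open subset of $E$, for
otherwise $E\subset\partial Q$ by analyticity. By the maximum principle,
$\varphi$ has no interior local maximum on $E$, and $N$ points upwards at
each interior local minimum.

Let $S$ be a component of $E\cap\operatorname{int}Q$. It separates
$\operatorname{int}Q\cong\R^3$ into two components, and $\varphi$ attains
a minimum $m_S<0$ on $S$. Let $U_S$ be the component that does not
contain the connected set $\{\varphi<m_S\}$. Then $\varphi>m_S$ on $U_S$.
At the minimum point $N$ points into $U_S$, so it does along all of $S$.

Near $p$, $E$ is the graph of a solution $\tilde v$ of
$\mathcal M\tilde v=-2H$. The difference $\tilde v-v$ solves a linear
elliptic equation and vanishes to order $j\ge2$. Its zero set therefore
divides a neighborhood of $p$ in $E$ into $2j$ sectors, on which the sign
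of $\varphi$ alternates. Take two negative sectors, contained in
components $S_1$ and $S_2$. Near $p$, the set
$\{t<\min(v,\tilde v)\}$ is connected, misses $E$, and is adjacent to
both sectors on their mean convex side. So it lies in
$U_{S_1}\cap U_{S_2}$. If $S_1\ne S_2$, this forces $S_2\subset U_{S_1}$
and $S_1\subset U_{S_2}$, whence $m_{S_2}>m_{S_1}>m_{S_2}$. Therefore
$S_1=S_2$.

We obtain a Jordan curve in $S_1\cup\{p\}$ that passes through $p$ from
one sector to the other. It has a positive sector on each side. If it
bounded a disk in $E$, then $\varphi$ would have a positive interior
maximum on that disk. So the curve is essential in $E$.
\end{proof}

The next proposition needs only a lower bound for the height. It will be
used again in Section \ref{sec:half}.

\begin{proposition}\label{angle}
Let $E$ be a properly embedded annular end with constant mean curvature
$0<H\le\frac12$ that descends slowly.
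\begin{enumerate}
\item[(a)] If $H<\frac12$, then for each $\delta>0$ there is $C_\delta$
such that $\nu\ge-\delta$ on $E\cap\{t\le cr-C_\delta\}$.
\item[(b)] If $H=\frac12$, there are $\eps\in(0,1)$ and $R_0$ such that
$\nu\ge-e^{-\eps r}$ on $E\cap\{t\le e^{\eps r},\ r\ge R_0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We have $t\ge-cr-C$ on $E$. Suppose that there are points
$p_n=(y_n,t_n)\in E$ with $\nu(p_n)<-\delta$ and
$\omega_n:=c\,r(y_n)-t_n\to\infty$. Then $r(y_n)\to\infty$, and we may
assume $y_n\to y_\infty\in\partial_\infty\hh$. By Lemma \ref{dome} there
is a dome tangent to $E$ at $p_n$ whose mean convex side $Q_n$ lies in
$\{t+u(d(y_n,\cdot))\le t_n+C\}$. Here and below the constants do not
depend on $n$. The set $E\cap Q_n$ is compact by \eqref{slow}. Comparing
the upper and lower bounds for $t$ at a point $(x,t)\in E\cap Q_n$ gives
\[
r(x)+r(y_n)-d(x,y_n)\ge(\omega_n-C)/c\longrightarrow\infty .
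\]
So $r(x)\to\infty$ and the angle at $o$ between $x$ and $y_n$ tends to
zero, both uniformly. That is, the projections of the sets $E\cap Q_n$
converge to $y_\infty$. For large $n$, Lemma \ref{loop} gives a curve
$\gamma_n\subset E\cap Q_n$ that bounds with $\partial E$ a compact
annulus $E_n$. Each point of $E$ belongs to $E_n$ for all large $n$.

Let $\rho$ be the signed distance to any geodesic through $o$ that has
$y_\infty$ strictly on its negative side. For large $n$ we have $\rho<0$
on $\gamma_n$. The cylinder $\{\rho=\rho_0\}$ has mean curvature
$\frac12\tanh\rho_0$, so the maximum principle gives
$\rho\le\max\{\operatorname{artanh}2H,\max_{\partial E}r\}$ on $E_n$, and
hence on $E$. This bound does not depend on the geodesic. Consequently
the projection of $E$ stays at bounded distance from the ray
$[o,y_\infty)$.

Next, $t+u(d(y_n,\cdot))\le c\,r(y_n)+C$ on both components of
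$\partial E_n$, and hence on $E_n$. It follows that $|t|\le cr+C$ on $E$.
For a large regular value $R$ of $r$, consider the component of
$E\cap\{r\le R\}$ that contains $\partial E$. It is compact. The rest of
its boundary is nonempty, has height $O(R)$, and projects to within a
bounded distance of the point of the ray with $r=R$. This contradicts
Lemma \ref{tube}.

(b) Apply Lemma \ref{tube} with $Y=\partial E$ and put $\eps=\eps_0/5$.
Suppose that $p=(y,t_0)\in E$ satisfies $t_0\le e^{\eps R}$ and
$\nu(p)<-e^{-\eps R}$, with $R=r(y)$ large. The axis $x_0$ of the downward
paraboloid tangent to $E$ at $p$ satisfies
$\cosh\frac12d(x_0,y)=1/|\nu(p)|$, so $d(x_0,y)\le2\eps R+2\le R$. Let
$Q$ be its mean convex side and $\varrho=d(x_0,\cdot)$. On $Q$ we have
$t\le3e^{\eps R}-e^{\varrho/2}$. On $E$ we have
\[
t\ge-Ce^{\eps r/4}\ge-Ce^{\eps R/2}e^{\varrho/4},
\]
because $r\le2R+\varrho$. On $E\cap Q$ these inequalities give
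$e^{\varrho/4}\le Ce^{\eps R/2}$, so that $d(y,\cdot)\le4\eps R+C$ and
$|t|\le Ce^{\eps R}$. Thus $E\cap Q\subset Z(y)$ for large $R$. In
particular $E\cap Q$ is compact and misses $\partial E$. The annulus given
by Lemma \ref{loop} now contradicts Lemma \ref{tube}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slab}]
Suppose that both surfaces descend slowly. Then $r$ is proper on $E$, and
Proposition \ref{angle} bounds $\nu$ from both sides. We follow the flow
of $\nabla t/|\nabla t|^2$ from a point with $r=R$ large. Along it $t$
increases at unit rate, and the horizontal speed is at most $2|\nu|$ as
long as $|\nu|\le\frac12$.

Let $H<\frac12$ and fix $\delta<\min\{\frac12,\frac1{10c}\}$. Outside a
compact set, $|\nu|\le\delta$ and $|t|\le cr$. The flow line stays in
$\{|r-R|\le R/2\}$ for a time $R/(4\delta)$. So
$R/(4\delta)\le\frac52cR$, which is false.

Let $H=\frac12$. For some $\eps>0$ we have $|\nu|\le e^{-\eps r}$ and
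$|t|\le e^{\eps r/2}$ outside a compact set. The flow line stays in
$\{|r-R|\le1\}$ for a time $\frac12e^{\eps(R-1)}$. So
$\frac12e^{\eps(R-1)}\le2e^{\eps(R+1)/2}$, which is false for large $R$.
\end{proof}

\section{Sharp Halfspace Theorem}\label{sec:half}

\begin{theorem}\label{half}
Let $M$ be a connected, properly embedded surface without boundary, with
finite topology and constant mean curvature $0<H\le\frac12$. If $M$
descends slowly, then it is a vertical graph over a simply connected
domain, which is all of $\hh$ when $H=\frac12$.
\end{theorem}

\begin{proof}
Outside a compact set, $M$ consists of finitely many annular ends, and
there is at least one. So the conclusions of Proposition \ref{angle} hold
on $M$. Let $W$ be the closed mean convex region bounded by $M$, and $V$
the closure of its complement.

The function $t+u(r)$ is proper and bounded below on $M$. At its minimum,
$N$ points upwards by the maximum principle. Hence the region under some
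downward paraboloid is disjoint from $W$. Every vertical line that meets
$W$ thus has a lowest point in $W$, and this point lies on $M$. So the
lower bounds for $t$ on $M$ hold on $W$ too.

We use Alexandrov reflection in the slices $\{t=\tau\}$. Write $p^\tau$
for the mirror image of $p$, and consider the property
\begin{equation}\tag{$P_\tau$}
p\in W,\quad t(p)<\tau\quad\Longrightarrow\quad p^\tau\in W.
\end{equation}
The main difficulty is to exclude a first failure at infinity.

\begin{claim}\label{far}
For each $\tau_1$ there is $R_1$ such that, for $\tau\le\tau_1$, if
$(P_\tau)$ holds for all $p$ with $r(p)\le R_1$, then it holds for all $p$.
\end{claim}

\noindent\emph{Proof of Claim \ref{far} for $H=\frac12$.}
It is enough to find $\eps'>0$ such that
\begin{equation}\label{positive}
\nu>0\quad\text{at all points of $M$ with $t\le e^{\eps'r}$ and $r$ large.}
\end{equation}
Indeed, if $(P_\tau)$ fails at $p$, then the segment from $p$ to $p^\tau$
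contains a point of $M$ with $\nu\le0$. Its height is at most
$2\tau_1-t(p)\le2\tau_1+Ce^{\eps'r/2}$, so \eqref{positive} bounds $r(p)$.

Take $\eps$ from Proposition \ref{angle}(b), and let $\eps'\le\eps/20$ be
fixed later. Suppose that $p\in M$ has $\nu(p)\le0$ and
$t(p)\le\ell:=e^{\eps'R}$, with $R=r(p)$ large. We show that a large
piece of $M$ around $p$ is close to a horocylinder. Put
$\delta=e^{-\eps R/2}$ and $f=\nu+2\delta$, and let $\varrho$ be the
horizontal distance to $p$. Let $D\in(0,3\ell]$ be the largest radius
such that
\begin{equation}\label{boot}
f\le\ell^{-8}\quad\text{and}\quad\varrho\le3\log\ell
\qquad\text{on }B(p,D).
\end{equation}
On $B(p,D+2)$ we have $r\ge R/2$ and $t\le4\ell+2\le e^{\eps R/2}$, so
$\nu\ge-\delta$. By Lemma \ref{local}, $|\nabla f|\le Cf$ on $B(p,D+1)$,
and then $|K|+|q|\le Cf\le C\ell^{-8}$ there.

Hence $j^2(|K|+|q|)\le1$ on any ball $B(p',j)\subset B(p,D+1)$ with
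$j\le D+1$. Pulling back by the exponential map, we get the Harnack
inequality for $f$ on $B(p',j/2)$ with a universal constant. Any point of
$B(p,D)$ is reached from $p$ by a chain of at most $C\log\ell$ such balls,
with radii $j=2^{-i}(D+1)$, along a minimizing geodesic. Therefore
$f\le2\delta\ell^{C}$ on $B(p,D)$, with $C$ universal. We fix $\eps'$ so
small that this gives $f\le\ell^{-9}$ for large $R$.

To improve the second inequality in \eqref{boot}, use the hyperboloid
model with the projection of $p$ at its vertex. Let $x$ be the position
vector of the projection, let a bar denote the horizontal part of a
vector, and put $G=x+\overline N$. Then $\langle x,G\rangle=-1$ for the
Lorentz product. For a unit vector $e$ tangent to $M$,
\[
dG(e)=\overline{e-Ae}-\nu\langle e,\partial_t\rangle\,x .
\]
Let $e_1=\nabla t/|\nabla t|$ and let $e_2$ be a horizontal unit tangent
vector. By Lemma \ref{local} and $\operatorname{tr}A=1$, we have
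$Ae_1=O(f)$ and $Ae_2=e_2+O(f)$. Also $|\overline{e_1}|=|\nu|\le f$. So
the Euclidean norm of $dG$ is at most $Cfe^\varrho\le C\ell^{-5}$ on
$B(p,D)$. Thus $G$ stays within $C\ell^{-4}$ of the null vector
$G_0=x(p)+\overline N(p)/|\overline N(p)|$, and
$|\langle x,G_0\rangle+1|\le C/\ell$. Since $\log(-\langle x,G_0\rangle)$
is a Busemann function, $B(p,D)$ projects to within distance $1$ of a
horocycle. The endpoints of a path of length at most $3\ell$ in such a
region are at distance at most $2\log\ell+C$.

Both inequalities in \eqref{boot} are now strict on the closed ball, so
$D=3\ell$. Following $-\nabla t$ from $p$ for a length $3\ell$, we reach a
point with $t\le-\ell$ and $R/2\le r\le2R$. There $t\le-e^{\eps'r/2}$,
which contradicts \eqref{slow} for large $R$. This proves
\eqref{positive}.

\medskip
\noindent\emph{Proof of Claim \ref{far} for $H<\frac12$.}
Here we use that $q<0$ on the nearly vertical parts of $M$, much as one
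does when moving planes for semilinear equations in $\R^n$ \cite{LN}. Put
$\omega=cr-t$; on $M$ we have $\omega\le2cr+C$. By Proposition
\ref{angle}(a) and Lemma \ref{local}, there are $\delta,\omega_0>0$ such
that on $M_0=M\cap\{\omega\ge\omega_0\}$
\begin{equation}\label{wall}
r\ge1,\qquad|A|\le C,\qquad\nu\ge-\delta,\qquad
q\le-a^2/2\ \text{ wherever }\nu\le\delta .
\end{equation}

\emph{Step 1: $\nu\ge-e^{-\kappa(\omega-\omega_0)}$ on $M_0$ for some
$\kappa>0$.}
The gradients and Laplacians of $r$ and $\omega$ are bounded on $M_0$. So
for small $\kappa$ and all $\eta>0$, the function
$g=e^{-\kappa(\omega-\omega_0)}+\eta e^{\kappa r}$ satisfies
$\Delta g\le\frac12a^2g$. The function $-\nu-g$ is negative on
$\{\omega=\omega_0\}$ and for large $r$, and $r$ is proper on $M_0$. At a
positive maximum we would have
$\Delta(-\nu-g)\ge\frac12a^2(-\nu-g)>0$. Hence $-\nu\le g$, and we let
$\eta\to0$.

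\emph{Step 2: if $d_V:=\dist(\cdot,V)$ is positive and small at $z$, and
$\omega(z)$ is large, then $z$ has a unique nearest point on $M$ and $d_V$
is smooth near $z$.}
This is the one-sided regular neighborhood property of \cite{MeT}; we
recall the argument. The curvature bound excludes nearby focal points.
Suppose that points $z_n$ with $d_V(z_n)\to0$ have two nearest points
each. The intrinsic disks of a fixed small radius around these two points
are disjoint, because $\dist(z_n,\cdot)^2$ is strictly convex on the disks
of twice that radius. After moving $z_n$ to a fixed point, the disks
subconverge to two tangent $H$-disks. For large $n$ they are ordered
graphs over the common tangent plane. The ball of radius $d_V(z_n)$ about
$z_n$ lies between them, so their normals point towards each other. Each
limit disk thus lies on the mean convex side of the other, with opposite
normals. This is impossible since $H>0$.

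\emph{Step 3.} Let $V_\tau$ be the mirror image of $V\cap\{t\ge\tau\}$.
By \eqref{slow},
\[
\mu(R):=\inf_{W\cap\{r\ge R\}}(t+cr)-2\tau_1\longrightarrow\infty
\qquad\text{as }R\to\infty .
\]
If $z\in V_\tau\cap W$, then $\omega(z^\tau)\ge\mu(r(z))$. Move down the
vertical segment from $z^\tau$ to $z$. The function $\omega$ increases at
unit rate, and $d_V$ starts from $0$. At a point with $0<d_V\le1$ and
nearest point $p\in M$, the segment from $p$ has initial velocity $N(p)$.
As $\partial_t$ is parallel, $d_V$ increases there at a rate at most
$-\nu(p)\le Ce^{-\kappa\omega}$. Integrating, we get
\begin{equation}\label{depth}
d_V(z)\le Ce^{-\kappa\mu(r(z))}\qquad\text{when $r(z)$ is large.}
\end{equation}

Now let $R_1$ be large, and suppose that $(P_\tau)$ holds for $r\le R_1$
but not everywhere. Then $d_V$ vanishes on $V_\tau\cap\{r<R_1\}$ and is
positive somewhere on $V_\tau$. Since $r$ is proper on
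$W\cap\{t\le\tau\}$, \eqref{depth} shows that $d_V$ attains a positive
maximum $d_0$ on $V_\tau$ at some point $z$. By taking $R_1$ large we make
$d_0$ as small, and $\omega(z)\ge\omega(z^\tau)$ as large, as we wish,
uniformly in $\tau\le\tau_1$. Let $p\in M$ be the point nearest to $z$.

We have $t(z)<\tau$, and $d_V$ is smooth near $z$ with unit gradient. So
$z$ lies on the mirror image $M^\tau$ of $M$. The normal of $M^\tau$ at
$z$ points out of $V_\tau$, and therefore equals $\nabla d_V$. This gives
$\nu(p)=-\nu(z^\tau)\le\delta$, and $q(p)\le-a^2/2$ by \eqref{wall}.
Twice the mean curvature of the parallel surface $\{d_V=d_0\}$ at $z$,
with respect to $\nabla d_V$, is
\[
2H+q(p)\,d_0+O(d_0^2)<2H .
\]
But this surface touches $M^\tau$ at $z$ from the mean convex side, so
its mean curvature is at least $H$. This contradiction proves Claim
\ref{far}.

\begin{claim}\label{all}
$(P_\tau)$ holds for every $\tau$.
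\end{claim}

For very negative $\tau$ the set $W\cap\{r\le R_1,\ t<\tau\}$ is empty,
so $(P_\tau)$ holds by Claim \ref{far}. Suppose that the infimum $\tau_0$
of the values for which it fails is finite. As $W$ is closed,
$(P_{\tau_0})$ holds. By Theorem \ref{slab}, $M$ is not symmetric about
$\{t=\tau_0\}$. The interior and boundary maximum principles then give,
as usual,
\begin{equation}\label{strict}
p^{\tau_0}\in\operatorname{int}W\ \text{ for }p\in W\cap\{t<\tau_0\},
\qquad\nu>0\ \text{ on }M\cap\{t=\tau_0\}.
\end{equation}
By Claim \ref{far}, there are values $\tau'_n\downarrow\tau_0$ such that
$(P_{\tau'_n})$ fails at points $p_n$ with $r(p_n)$ bounded. A
subsequence converges to some $p\in W\cap\{t\le\tau_0\}$ with
$p^{\tau_0}\notin\operatorname{int}W$. By \eqref{strict}, $t(p)=\tau_0$.
The segment from $p_n$ to its mirror image contains a point of $M$ with
$\nu\le0$, and these points converge to $p$. This contradicts
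\eqref{strict} and proves Claim \ref{all}.

\medskip
By Claim \ref{all}, upward translations map $W$ into itself. So
$\nu\ge0$, and since $\nu\not\equiv0$, equation \eqref{basic} gives
$\nu>0$. Thus $M$ is a complete graph over a domain $\Omega$. For
$H=\frac12$, complete graphs are entire \cite{HRS}.

Let $H<\frac12$, and suppose that a Jordan curve $\gamma\subset\Omega$
surrounds a point outside $\Omega$. Take a disk in $\Omega$ whose
boundary contains a point $\hat x\notin\Omega$ inside $\gamma$. By
\cite[Lemma 3]{MR}, which comes from \cite{HRS}, there is a complete
curve of geodesic curvature $\pm2H$ through $\hat x$ along which the
graph takes infinite boundary values. This curve is unbounded and misses
$\Omega$, yet it must cross $\gamma$. Hence $\Omega$ is simply connected.
\end{proof}

\section{Properly immersed disks in a slab}

Let $\D\subset\C$ be the open unit disk.

\begin{theorem}\label{immersed}
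For $0<H\le\frac12$ and $L>L_H$, there is a proper conformal immersion
$\D\to\hr$ with constant mean curvature $H$ and image in $\{|t|<L/2\}$.
\end{theorem}

\subsection{The spinor equation}

We use the Weierstrass representation in Lie groups (compare \cite{BT}).
Regard $\hr$ as a Lie group with a left invariant metric, and identify
its Lie algebra with $\R^3$. Extend the metric, the cross product and the
Levi-Civita connection $\nabla$ bilinearly to $\C^3$. For $\psi\in\C^2$
put
\[
\Phi(\psi)=\big(\psi_1^2-\psi_2^2,\ i(\psi_1^2+\psi_2^2),\
2\psi_1\psi_2\big).
\]
This is a null vector with $|\Phi|^2=2|\psi|^4$. For $\psi\ne0$ we have
$i\bar\Phi\times\Phi=|\Phi|^2N(\psi)$ with $N(\psi)$ a real unit vector,
and $N:\mathbb S^3\to\mathbb S^2$ is the Hopf fibration. A conformal
immersion $X$ with $X^{-1}X_z=\Phi(\psi)$ has mean curvature vector
$HN(\psi)$ exactly when
\begin{equation}\label{Phi}
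\bar\partial\Phi=-\nabla_{\bar\Phi}\Phi+iH\,\bar\Phi\times\Phi .
\end{equation}
The right side is an element of $\mathfrak{so}(3,\C)$, linear in
$\bar\Phi$, applied to $\Phi$. The map $\Phi$ is equivariant for the
isomorphism $\mathfrak{sl}(2,\C)\cong\mathfrak{so}(3,\C)$. So \eqref{Phi}
lifts to an equation
\begin{equation}\label{dirac}
\bar\partial\psi=G(\psi),
\end{equation}
where $G$ is a cubic polynomial in $\psi,\bar\psi$ with
$G(\zeta\psi)=\zeta\bar\zeta^2G(\psi)$ for $\zeta\in\C$. Equation
\eqref{dirac} implies \eqref{Phi}, and is equivalent to it where
$\psi\ne0$.

By a \emph{solution} we mean a pair $(\psi,X)$, continuous on
$\overline\D$, such that \eqref{dirac} holds and
$X^{-1}dX=2\operatorname{Re}(\Phi(\psi)dz)$ in $\D$. A continuous weak
solution $\psi$ of \eqref{dirac} is smooth in $\D$. The imaginary part of
\eqref{Phi} is the Maurer--Cartan equation, so $X$ exists for any given
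$X(0)$. It is an immersion wherever $\psi\ne0$.

We invert $\bar\partial$ with a kernel of Berndtsson--Andersson type
\cite{BA}; see \cite[Section 3]{Mo} for a closely related one. For
$\lambda\ge1$ put $w=e^{\lambda(|z|^2-1)/2}$ and $\|g\|=\sup_{\D}|g|/w$,
and define
\[
Tg(z)=\frac1\pi\int_\D e^{\lambda\bar\zeta(z-\zeta)}\,
\frac{1-|\zeta|^2}{1-z\bar\zeta}\,\frac{g(\zeta)}{z-\zeta}\,dA(\zeta).
\]

\begin{lemma}\label{cauchy}
$T$ maps $C(\overline\D)$ to itself, $\bar\partial Tg=g$, and with a
universal constant $C$,
\[
\|Tg\|\le C\lambda^{-1/2}\|g\|,\qquad\|Tg\|\le C\lambda^{-1}\|g/w\|.
\]
\end{lemma}

\begin{proof}
The factor multiplying the Cauchy kernel is bounded, holomorphic in $z$,
and equal to $1$ at $z=\zeta$. This gives the first two assertions. The
first estimate follows from
\[
|e^{\lambda\bar\zeta(z-\zeta)}|
=\frac{w(z)}{w(\zeta)}\,e^{-\lambda|z-\zeta|^2/2},\qquad
1-|\zeta|^2\le2|1-z\bar\zeta| .
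\]
For the second we must bound the integral of
$w(\zeta)(1-|\zeta|^2)|1-z\bar\zeta|^{-1}|z-\zeta|^{-1}$. The disk
$|\zeta-z|\le1/\lambda$ contributes at most $C/\lambda$. Outside it the
integrand is at most $C\lambda^{-1}\sqrt{w(\zeta)}\,|z-\zeta|^{-2}$. The
integral of $\sqrt w$ over the part of $\D$ in a disk of radius $\varrho$
is at most $C\varrho/\lambda$. Summing over dyadic annuli gives
$C/\lambda$ again.
\end{proof}

\begin{lemma}\label{zeros}
Every solution is a uniform limit of solutions with $\psi\ne0$ in $\D$.
\end{lemma}

\begin{proof}
Fix $\lambda$ so large that $T\circ DG(\psi)$ has norm at most $\frac14$.
For a small holomorphic map $g\in C(\overline\D,\C^2)$, the implicit
function theorem gives $\eta(g)$, depending smoothly on $g$, with
$\eta(0)=0$ and
\[
\eta=g+T\big(G(\psi+\eta)-G(\psi)\big).
\]
Then $\psi+\eta(g)$ solves \eqref{dirac}, and
$\|D\eta(0)g-g\|\le\frac13\|g\|$. For $z_0\in\overline\D$ and $v\in\C^2$,
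the map $g=ve^{\lambda\bar z_0(z-z_0)}$ has norm $|v|/w(z_0)$. Hence
$|(D\eta(0)g)(z_0)-v|\le\frac13|v|$, and $g\mapsto\eta(g)(z_0)$ is a
submersion at $0$. By compactness, there is a finite dimensional space of
maps $g$ on which this holds for all $z_0$ and all small $g$. The zero
set of $(z,g)\mapsto\psi(z)+\eta(g)(z)$, $z\in\D$, then has real
codimension $4$. So its projection to the space of maps $g$ has measure
zero.
\end{proof}

\subsection{Proof of Theorem \ref{immersed}}

In the $(\sigma,t)$-plane, take a smooth convex region $U$ bounded by two
half-lines $\{\sigma\ge0,\ t=\pm L'/2\}$ and an arc joining them. We
require the tangent angle $\theta\in[0,\pi]$ and the curvature $\theta'$
of the arc to satisfy $\theta'<2H+\sin\theta$. Since
$L'=\int\sin\theta\,d\theta/\theta'$ and $L>L_H$, we can arrange $L'<L$.

Let $f$ be the signed distance to $\partial U$, positive inside, and put
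$F_\tau=f(r-\tau,t)$ for $\tau\ge\tau_0$, with $\tau_0$ large. This
function is $1$-Lipschitz on $\hr$, and is $1$-Lipschitz and
nonincreasing in $\tau$. On $\{F_\tau=0\}$ its ambient Laplacian is
$-\theta'+\sin\theta\coth r$. So we can fix $\mu>0$ with $L'+4\mu<L$
such that, on $\{|F_\tau|\le2\mu\}$,
\begin{equation}\label{F}
|\nabla F_\tau|=1,\qquad\Delta F_\tau+2H\ge\mu,
\end{equation}
and the derivatives of $F_\tau$ up to order three are bounded
independently of $\tau$.

\begin{claim}\label{push}
There is $\tau_*>0$ with the following property. Let $\tau\ge\tau_0$ and
let $(\psi,X)$ be a solution with $F_\tau(X)\ge0$ on $\partial\D$. Given
a compact set $Y\subset\D$ and $\delta>0$, there is a solution
$(\tilde\psi,\tilde X)$, with $\tilde\psi\ne0$ in $\D$, such that
\begin{enumerate}
\item[(i)] $|\tilde\psi-\psi|<\delta$ and $\dist(\tilde X,X)<\delta$ on $Y$;
\item[(ii)] at each point of $\overline\D$, either
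$\dist(\tilde X,X)<\delta$ or $F_\tau(\tilde X)>-\mu$;
\item[(iii)] $F_{\tau+\tau_*}(\tilde X)>0$ on $\partial\D$.
\end{enumerate}
\end{claim}

Write $F=F_\tau$. In the proof, $C$ and $O(\cdot)$ depend only on $H$,
$U$ and $\mu$, while $O_*(\cdot)$ may also depend on $(\psi,X)$, $\tau$
and the small number $\eps$ introduced below.

\emph{Small disks along the boundary.}
Let $I=\{b\in\partial\D:F(X(b))\le\mu\}$. Choose a continuous map
$\chi_0:\partial\D\to\mathbb S^3$ with $N(\chi_0)=\nabla F(X)$ on $I$.
This is possible because $\nabla F(X)|_I$ extends to a loop in
$\mathbb S^2$, and the Hopf fibration is trivial over any loop. Put
$\Phi_0=\Phi(\chi_0)$. Choose a continuous map $\chi_1:\partial\D\to\C^2$
with $|\chi_1|\le C$ and
\begin{equation}\label{jet}
\big\langle N(\chi_0),\,d\Phi_{\chi_0}(\chi_1)+\nabla_{\Phi_0}\Phi_0
\big\rangle+\nabla^2F(\Phi_0,\Phi_0)=0\qquad\text{on }I.
\end{equation}
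Here the image of $d\Phi_{\chi_0}$ is $\Phi_0^\perp$, which contains
$N(\chi_0)$. So we can take the solution of least norm on $I$ and extend
it.

For $b\in\partial\D$ and $|\zeta|\le1$ put
$\chi(b,\zeta)=\chi_0(b)+\zeta\chi_1(b)+\bar\zeta\,G(\chi_0(b))$. Define
$S_b(\zeta)\in\hr$ by $S_b(0)=X(b)$ and by integrating
$S_b^{-1}dS_b=2\operatorname{Re}(\Phi(\chi)d\zeta)$ along rays from $0$.
Since $\chi(b,\cdot)$ satisfies \eqref{dirac} at $\zeta=0$, the
Maurer--Cartan equation holds at $0$. Hence the formula for
$S_b^{-1}dS_b$ holds in all directions up to $O(|\zeta|^2)$. For $b\in I$
it follows from \eqref{Phi}, \eqref{jet} and \eqref{F} that, at
$\zeta=0$,
\[
(F\circ S_b)_\zeta=(F\circ S_b)_{\zeta\zeta}=0,\qquad
(F\circ S_b)_{\zeta\bar\zeta}=\tfrac12|\Phi_0|^2(\Delta F+2H)\ge\mu .
\]
For $b\notin I$ we have $F(S_b(\zeta))\ge\mu-C|\zeta|$. Thus, for all $b$
and all $|\zeta|\le1/C$,
\begin{equation}\label{gain}
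F(S_b(\zeta))\ge\mu|\zeta|^2-C|\zeta|^3 .
\end{equation}

\emph{Attaching the disks.}
Let $\eps>0$ be small. Replace $\chi_0,\chi_1$ by smooth maps on
$\overline\D$, bounded by $C$, whose boundary values are within $\eps^2$
of the original ones. This changes $S_b$ by $O(\eps^3)$ on
$|\zeta|\le\eps$. Let $n=2m+1$ be large and take $\lambda=m$, so that
$|z|^m\le w$. We look for $\tilde\psi$ in the form
\[
\tilde\psi=\psi+\sqrt{\eps n}\,(\xi+\eta),\qquad
\xi(z)=z^m\chi(z,\eps z^n).
\]
By the homogeneity of $G$, we have
$\bar\partial\xi=\eps n\,G(z^m\chi_0)+O_*(w)$. For $\|\eta\|\le1$,
equation \eqref{dirac} becomes $\bar\partial\eta=\mathcal G(\eta)$, where
\[
\mathcal G(\eta)=\eps n\big(G(\xi+\eta)-G(z^m\chi_0)\big)
+O_*(\sqrt n\,w^2+w).
\]
The last term includes the products involving $\psi$, and it satisfies a
Lipschitz bound of the same size in $\|\eta\|$. Since
$\|\xi-z^m\chi_0\|\le C\eps$, Lemma \ref{cauchy} gives
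$\|T\mathcal G(0)\|\le C\eps^2+O_*(n^{-1/2})$. It also shows that
$T\mathcal G$ has Lipschitz constant at most $C\eps+O_*(n^{-1/2})$ on the
unit ball. So if $\eps\le1/C$ and $n$ is large, there is a fixed point
with $\|\eta\|\le C\eps^2$. Let $\tilde X$ be the corresponding map with
$\tilde X(0)=X(0)$.

We have
\[
\Phi(\tilde\psi)\,dz=\Phi(\psi)\,dz+\Phi\big(\chi(z,\eps z^n)\big)\,
d(\eps z^n)+\big(O(\eps^3nw^2)+O_*(\sqrt n\,w)\big)dz,
\]
and the integral of $w$ along a radius is at most $C/n$. On
$|z|\le1-n^{-1/2}$ the weight $w$ is exponentially small in $\sqrt n$. So
there $\tilde\psi-\psi$ and $\dist(\tilde X,X)$ tend uniformly to zero as
$n\to\infty$. On the rest of the radius ending at $b\in\partial\D$, the
first term contributes $o(1)$, and $X,\chi_0,\chi_1$ vary by $o(1)$.
Gronwall's inequality along this segment gives
\[
\dist\big(\tilde X(z),S_b(\eps z^n)\big)\le C\eps^3+o(1),
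\]
uniformly in $b$. By \eqref{gain}, for large $n$,
\[
F(\tilde X(z))\ge\mu\eps^2|z|^{2n}-C\eps^3\qquad
\text{when }1-n^{-1/2}\le|z|\le1 .
\]
We fix $\eps$, depending only on $H$, $U$ and $\mu$, so that the right
side exceeds $-\mu$ everywhere and exceeds $\mu\eps^2/2$ for $|z|=1$.
Then (i)--(iii) hold with $\tau_*=\mu\eps^2/2$ for large $n$. They are
open conditions, so Lemma \ref{zeros} completes the proof of Claim
\ref{push}.

\medskip
Let $(\psi_0,X_0)$ parametrize a small piece of a paraboloid contained in
$\{F_{\tau_0}>0\}$, and put $\tau_j=\tau_0+j\tau_*$. We obtain
$(\psi_{j+1},X_{j+1})$ from $(\psi_j,X_j)$ by applying Claim \ref{push}
with $\tau_j$, a closed disk $Y_j$ and a number $\delta_j$. We choose the
$Y_j$ increasing to $\D$, with $F_{\tau_j}(X_j)>-\mu$ outside $Y_j$, and
we take
\[
\delta_j<2^{-j-2}\min\Big\{\mu,\ \min_{i\le j}\min_{Y_i}|\psi_i|\Big\}.
\]
By (i), the $\psi_j$ converge locally uniformly to a map that solves
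\eqref{dirac} and has no zeros in $\D$. So the $X_j$ converge to a
conformal immersion $X$ with constant mean curvature $H$.

Let $z\in\D\setminus Y_i$. By (i), there are only finitely many $j\ge i$
with $\dist(X_{j+1}(z),X_j(z))\ge\delta_j$. If there is none, $X(z)$ is
within $\mu$ of $X_i(z)$. Otherwise $X(z)$ is within $\mu$ of
$X_{j+1}(z)$ for the last such $j$, and (ii) gives
$F_{\tau_i}(X_{j+1}(z))\ge F_{\tau_j}(X_{j+1}(z))>-\mu$. In both cases
\[
F_{\tau_i}(X(z))>-2\mu .
\]
Hence $r(X)\ge\tau_i-C$ outside $Y_i$, and $X$ is proper. For $i=0$ the
same argument applies to every $z\in\D$, and gives
$|t|\le L'/2+2\mu<L/2$ on the image of $X$. \qed

\end{document}
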